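\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,eucal}
\numberwithin{equation}{subsection}
\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}\nc{\mc}{\mathcal}\nc{\mf}{\mathfrak}
\nc{\Z}{\mathbb Z}\nc{\Q}{\mathbb Q}\nc{\C}{\mathbb C}\nc{\Fp}{\mathbb F_p}
\nc{\g}{\mf g}\nc{\h}{\mf h}\nc{\z}{\mf z}\nc{\M}{\mf M}
\nc{\ghat}{\widehat{\g}}\nc{\gtil}{\widetilde{\g}}\nc{\Mhat}{\widehat{\M}}
\nc{\Bun}{\on{Bun}}\nc{\Bhat}{\widehat{\Bun}}
\nc{\Oo}{\mc O}\nc{\K}{\mc K}\nc{\D}{\mc D}\nc{\Dhat}{\widehat{\D}}
\nc{\Cc}{\mc C}\nc{\Hh}{\mc H}\nc{\Sug}{\mathbb S}
\nc{\Op}{\on{Op}}\nc{\Hitch}{\on{Hitch}}\nc{\pr}{\on{pr}}\nc{\gr}{\on{gr}}
\nc{\hv}{h^\vee}\nc{\vac}{|0\rangle}\nc{\ot}{\otimes}\nc{\pa}{\partial}
\nc{\ka}{\kappa}\nc{\la}{\lambda}\nc{\ep}{\epsilon}\nc{\al}{\alpha}
\nc{\bk}{\mathbf k}\nc{\bc}{\mathbf c}

\begin{document}

\title[The Segal--Sugawara construction over the integers]{The Segal--Sugawara Construction over the Integers and in Positive Characteristic}
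\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the geometric Segal--Sugawara homomorphism of Ben-Zvi and Frenkel from $\C$ to $\Z$ and from smooth to stable curves, for every simple simply connected group. Its non-critical, critical and classical forms become specializations of one integral homomorphism. We then compute its target in every characteristic $p$ prime to the order of the Weyl group. In contrast with characteristic zero, the homomorphism is never onto. At each non-critical level the global twisted differential operators on $\Bun_G(X)$ are the functions on a space of opers on the Frobenius twist of $X$, and they account exactly for what is missing. As an application, the connection on non-abelian theta functions has nilpotent $p$-curvature at every odd prime where it is defined.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Uniformization and heat operators.}

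Let $G$ be a split simple simply connected group over $\Z$, with Lie algebra $\g$, Cartan subalgebra $\h$, Weyl group $W$, Coxeter number $h$ and dual Coxeter number $\hv$. The Virasoro algebra uniformizes the moduli of curves, and the affine algebra $\ghat$ uniformizes the moduli of $G$-bundles. Ben-Zvi and Frenkel tied the two together by means of the Segal--Sugawara operators \cite[Theorem 1.2.1]{BZF}. Working over $\C$ and with smooth curves, they lifted twisted differential operators from the moduli of curves to the moduli of curves with bundles, at every level $k\neq-\hv$. They deduced a tensor product decomposition, and found the limits of the lifting at critical and infinite level.

For undecorated curves of genus at least two their homomorphism is an isomorphism onto the direct image. The reason is that over $\C$ the stack of bundles has no non-constant global differential operators at a non-critical level \cite{BD,FT}. In this paper we remove the hypotheses on the ground ring and on the smoothness of the curve. We then determine the direct image in positive characteristic, where it is much larger.

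\subsection{The main results.}

Normalize the invariant form so that long roots have square length $2$, and put $q(x)=(x,x)/2$. Let $N$ be the least positive integer such that $Nq$ is integral on the weight lattice. Its prime factors are those of $n$ for $SL_n$, the prime $2$ for the other classical types and for $F_4,E_7$, and the prime $3$ for $G_2,E_6$. For $E_8$ we have $N=1$.

Fix $g,m\geq0$ with $2g-2+m>0$ and integers $n_1,\dots,n_m\geq0$, and set $r_i=\max(1,2n_i)$. Let $\M$ be the stack over $\Z$ of {\em stable} curves $(X,x_1,\dots,x_m)$ of genus $g$ with a coordinate modulo $t^{r_i}$ at each $x_i$. Let $\Pi:\Bun\to\M$ classify in addition a $G$-bundle trivialized along $\sum n_ix_i$. We write $\Hh$ for the Hodge bundle and $\Cc$ for the line bundle of level one.

For elements $\hbar,k,c$ of a commutative ring $R$, let $\D^\hbar_{k,c}$ be the sheaf of differential operators on $\Cc^k\ot\Hh^c$ with Planck constant $\hbar$. These operators are logarithmic along the locus of singular curves, and have no divided powers (Section \ref{tdo}). Let $\D^\hbar_{k/\M}$ be the relative version, and $\D^\hbar_c$ the analogous sheaf on $\M$. We omit $\hbar$ when it equals $1$. At $\hbar=0$ these are the functions on twisted cotangent bundles. In this normalization the Virasoro central charge is $2c$.

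\subsubsection{\bf Theorem.}\label{A}
{\em Let $R$ be any commutative ring, let $\hbar,k,c\in R$, and put
$$\ka=k+\hv\hbar,\qquad \ep=N\ka\hbar,\qquad \mu=N\ka c-\tfrac{N\dim\g}{2}\,\hbar k .$$
\begin{enumerate}
\item There is a canonical homomorphism of sheaves of algebras on $\M_R$,
$$\Sigma:\D^\ep_\mu\longrightarrow\Pi_*\D^\hbar_{k,c},$$
compatible with change of $R$.
\item If $N\ka$ is invertible, multiplication gives an isomorphism
$$\D^\hbar_{k/\M}\ot_\Oo\Pi^*\D^\ep_\mu\cong\D^\hbar_{k,c}.$$
\end{enumerate}}

\medskip
For $\hbar=1$ and $N\ka$ invertible, dividing $\Sigma$ by $N\ka$ on generators gives
$$\Sug:\D_{c_k}\longrightarrow\Pi_*\D_{k,c},\qquad c_k=c-\frac{k\dim\g}{2(k+\hv)} .$$
Over $\C$ and for smooth curves this is the homomorphism of \cite{BZF}. Their critical and classical limits are the cases $\ka=0$ and $\hbar=0$. The denominator $N\ka$ cannot be reduced (Remark \ref{sharp}).

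For a curve $C$, let $\Op^\nu(C)$ be the space of opers for the Langlands dual Lie algebra, with $\nu$-connections in place of connections. It is the usual space of opers if $\nu\neq0$, and the Hitchin base if $\nu=0$. We write $X^{(1)}$ for the Frobenius twist of $X$. A {\em heat operator} over a vector field $v$ on $\M$ is a section of $\Pi_*\D_{k,c}$ which is locally the sum of a relative operator and a first order operator lifting $v$.

\subsubsection{\bf Theorem.}\label{B}
{\em Let $F$ be an algebraically closed field of characteristic $p>0$ with $p\nmid|W|$, and let $k,c\in F$. Take $g\geq2$ and $m=0$, and restrict to the smooth curves in $\M_F$.
\begin{enumerate}
\item If $k\neq-\hv$, there is a canonical isomorphism of algebras
$$\Pi_*\D_{k/\M}\cong\Oo\big(\Op^\nu(X^{(1)})\big),\qquad \nu=1-(k+\hv)^{p-1}.$$
\item If $k\neq-\hv$, then $\Pi_*\D_{k,c}\cong\Pi_*\D_{k/\M}\ot_\Oo\D_{c_k}$. \'Etale locally on $\M$, $\Sug$ extends to an isomorphism of algebras
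$$\D_{c_k}[z_1,\dots,z_d]\cong\Pi_*\D_{k,c},\qquad d=(g-1)\dim G.$$
The $z_i$ are central, and their symbols are the $p$-th powers of a basis of Hitchin hamiltonians.
\item If $k=-\hv$, then $\Pi_*\D_{k/\M}\cong\Oo(\Op^1(X))$, and there is no heat operator, of any order, over a non-zero vector field.
\end{enumerate}}

\medskip
Thus in characteristic $p$ an analogue of the Beilinson--Drinfeld theorem holds at every level.

\subsection{Applications and earlier work.}

For integral $k$ and $c$, Theorem \ref{A} gives a projectively flat logarithmic connection on the sheaf $\Pi_*(\Cc^k\ot\Hh^c)$ of non-abelian theta functions over $\Z[1/N(k+\hv)]$. Over $\C$ this is the Hitchin--KZB connection \cite{H}, whose behaviour at the boundary was studied in \cite{TUY,ST}. The closest result in positive characteristic is that of Baier, Bolognesi, Martens and Pauly \cite{BBMP}. They construct the connection for $SL_n$ and smooth curves, with $p\nmid2n(k+n)$ among the hypotheses and $p\neq3$ for flatness. They also propose the study of its $p$-curvature, which in genus zero has been investigated by Etingof and Varchenko \cite{EV}. We obtain the following bound, independent of the genus, the level and the decorations.

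\subsubsection{\bf Theorem.}\label{C}
{\em Let $k\in\Z$, and let $p$ be an odd prime not dividing $N(k+\hv)$. Choose $c\in\Z$ with $c_k\equiv0 \bmod p$, so that $\Sug$ defines a flat logarithmic connection on $\Pi_*(\Cc^k\ot\Hh^c)$ over $\M_{\Fp}$. Let $e\geq1$ be such that $\Fp[\h]^W$ is generated in degrees at most $p^e$; one may take $e=1$ if $p>h$. Then the $p$-curvature satisfies $\psi(v)^{p^e}=0$ for every local logarithmic vector field $v$.}

\subsubsection{}
The local counterpart of Theorem \ref{B}(1), which describes the invariants of the vacuum module, is due to Dhillon and Losev for $p>h$ \cite{DL}. For the critical level in characteristic $p$, see \cite{ATV} for the local statement and \cite{BT} for the global statement for $GL_n$. We need the local input for small primes and over non-reduced rings, so we prove it in Section \ref{local}. The method, free fields followed by reduction to rank one, goes back to Feigin and Frenkel (see \cite{Fr}), and we claim no novelty for it. When $k\in\Fp$, operators with the symbols in Theorem \ref{B}(2) come from the $p$-centre, which underlies \cite{CZ,Tr}. The view of the first obstruction to quantization as a de Rham differential comes from \cite{H,FT}.

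Two cases are left open: Theorem \ref{B} for $p$ dividing $|W|$, and Theorem \ref{C} for $p=2$. The latter concerns only $SL_{2n+1}$, $G_2$, $E_6$ and $E_8$.

\subsubsection{Outline of the paper.}
Section \ref{loc} sets up uniformization over $\Z$, and Section \ref{hom} proves Theorem \ref{A}. Section \ref{local} constructs invariant vectors in characteristic $p$. They are used in Section \ref{image} to prove Theorem \ref{B}, and in Section \ref{curv} to prove Theorem \ref{C}.

\section{Localization over the Integers.}\label{loc}

In this section we introduce integral forms of the Lie algebras and of the differential operators, and check that uniformization respects them.

\subsection{Virasoro--Kac-Moody algebras.}

We write $\Oo$ and $\K$ for power series and Laurent series in $t$, when no structure sheaf is meant. The Lie algebra $\gtil=Vir\ltimes\ghat$ over $\Z$ has topological generators $J_n=J\ot t^n$ and $L_n=-t^{n+1}\pa_t$, central elements $\bk,\bc$, and relations
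\begin{gather*}
[J_m,J'_n]=[J,J']_{m+n}+m(J,J')\delta_{m,-n}\bk,\qquad [L_m,J_n]=-nJ_{m+n},\\
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{m^3-m}{6}\delta_{m,-n}\bc .
\end{gather*}
Let $S_m$ be the modes of the Segal--Sugawara vector $S=\frac12\sum_aJ^a_{-1}J_{a,-1}\vac$. In a Chevalley basis,
$$S=\Big(q_{-1}+\sum_{\al>0}q(\al)\,e_{\al,-1}f_{\al,-1}-\rho_{-2}\Big)\vac ,$$
where $q_{-1}$ is $q\in\on{Sym}^2\h_\Q$ written in the modes of degree $-1$. By the definition of $N$ we have $Nq\in\on{Sym}^2\h$, $Nq(\al)\in\Z$ and $N\rho\in\h$. So the operators $NS_m$ are integral. Contracting $Nq$ with the form shows that $N\dim\g/2\in\Z$.

To introduce $\hbar$, multiply all generators by $\hbar$ and $S_m$ by $\hbar^2$, keep the same letters, and put $k=\hbar\bk$, $c=\hbar\bc$. The operators
$$\Sigma_m=N(\ka L_m-S_m)$$
are defined over $\Z[\hbar,k,c]$, and the usual Segal--Sugawara relations become
\begin{equation}\label{rel}
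[\Sigma_m,J_n]=0,\qquad[\Sigma_m,\Sigma_n]=\ep\Big((m-n)\Sigma_{m+n}+\tfrac{m^3-m}{6}\delta_{m,-n}\mu\Big).
\end{equation}
The $\Sigma_m$ are also invariant under the group $G(\Oo)$. Indeed, this is an identity over a torsion-free ring, and over $\Q$ it follows from \eqref{rel} by connectedness.

\subsection{Twisted differential operators.}\label{tdo}

Put $\Hh=\det R\Gamma(X,\Oo)$. For smooth curves over any base there is a unique line bundle $\Cc$ of level one on the stack of $G$-bundles, trivialized along the trivial bundle \cite[Theorem 17]{Fa}. The stack of bundles on a nodal curve is still smooth and connected. So $\Cc$ extends uniquely, with its trivialization, across the boundary. For a representation $E$ of Dynkin index $d_E$ we have
\begin{equation}\label{det}
\Cc^{d_E}\cong\det R\Gamma(X,E_P)^{-1}\ot\Hh^{\dim E},
\end{equation}
where $P$ is the universal bundle.

Let $Y\to\Bun$ be a smooth chart. The infinitesimal automorphisms of $(Y,\Cc,\Hh)$ tangent to the boundary form an extension of $\Theta_Y(-\log)$ by $\Oo_Y\bk\oplus\Oo_Y\bc$. Let $\D_Y$ be its enveloping algebra over $R$, with all commutators multiplied by $\hbar$ and with $\bk,\bc$ set equal to $k,c$. Following \cite[\S1]{BD}, $\D^\hbar_{k,c}$ is the sheaf on $\Bun$ whose restriction to $Y$ is $\D_Y/\D_Y\Theta_{Y/\Bun}$. It is a left $\D$-module, and its section $1$ makes it represent the functor of global sections on $\D$-modules. Its global sections therefore form an algebra, which acts on the sections of any $\D$-module. The relative version is defined in the same way.

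On $\M$, the algebra $\D^\ep_\mu$ is similarly generated by the logarithmic Atiyah algebra $\mc A$ of $\Hh$.

\subsection{Uniformization.}

Let $I$ index the marked points together with finitely many {\em auxiliary} smooth points, which are distinct and meet every component of $X$. The complement $X^\circ$ of all these points is affine. At auxiliary points we put $n_i=r_i=0$.

Let $\Mhat$ classify such curves with formal coordinates at all the points, extending the given jets. Let $\widehat\Pi:\Bhat\to\Mhat$ classify in addition bundles with formal trivializations, and let $\pr:\Bhat\to\Bun$ be the projection. As $I$ varies, the maps $\pr$ form an fpqc covering. The space $\Bhat$ is the limit of the stacks $\Bun_r$ of $r$-jets. Over a quasi-compact open subset of $\Bun$ these are smooth algebraic spaces for large $r$.

We use the following standard facts \cite{BS,TUY,BZF}; for logarithmic deformation theory over $\Z$ see \cite{Ka}. Here $\gtil_I$ and $Vir_I$ are sums of $|I|$ copies, with the centres identified.
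\begin{enumerate}
\item[$\bullet$] Regluing at the points of $I$ makes $\gtil_I$ act on $\Bhat$ by logarithmic vector fields. The logarithmic tangent space of $\Mhat$ is $\on{Der}\K^I/\Gamma(X^\circ,\omega^{-1})$, and that of $\M$ is $H^1(X,\omega^{-1}(-\sum r_ix_i))$. The tangent space to a fibre of $\widehat\Pi$ is $\g(\K)^I/\Gamma(X^\circ,\g_P)$.
\item[$\bullet$] Tate's construction lifts the action to determinants of cohomology. It is local at the points of $I$, works over any base, and gives the natural action on $\on{Der}\Oo\ltimes\g(\Oo)$. So $\gtil_I$ acts on $\Hh$ with $(\bk,\bc)=(0,1)$. By \eqref{det} it acts on $\Cc$, over $\Q$, with $(\bk,\bc)=(1,0)$.
\end{enumerate}

\subsubsection{\bf Lemma.}\label{integral}
{\em The action on $\Cc$ is defined over $\Z$. Modulo $p$ we have $J_n^p=(J^{[p]})_{pn}$ on $\Cc$. If $p$ is odd, then $L_{-2}^p=0$ on $\Cc$ and on $\Hh$.}

\subsubsection{Proof.}
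We first show that a function on $\Bhat_{\Fp}$ is pulled back from $\Mhat$. As the space is reduced, it suffices to consider a geometric fibre over a smooth curve. This fibre is integral, so the function descends to some finite level $r$. Choose a further point $y\in X$. All $G$-bundles on $X\setminus y$ are trivial \cite{DS}, and $G(X\setminus y)$ surjects onto the group of $r$-jets at $I$, which is generated by root subgroups. So any two points of the fibre are related by a Hecke modification at $y$. The affine Grassmannian is connected and ind-projective, so the function is constant.

Let $x$ be $e_{\al,n}$, for any root $\al$, or $L_n$. These elements generate $\gtil$ together with the centre. Suppose that $p^ax$ acts integrally at $p$, with $a\geq1$. Its reduction has zero symbol, so it is a function, and is pulled back from $\Mhat$. For $x=e_{\al,n}$ this function has non-zero weight under the torus, so it vanishes. For $x=L_n$ it vanishes because $L_n$ preserves the section given by the trivial bundle, and the trivialization of $\Cc$ along it. Thus $p^{a-1}x$ is integral, and the first claim follows.

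The vector fields $e_{\al,n}$ and $L_{-2}$ integrate to actions of the formal additive group, the second over $\Z[1/2]$ through $\varphi_s(t)=(t^2-2s)^{1/2}$. So their $p$-th powers on $\Cc$ are functions, which vanish for the same reasons as above. The map $J\mapsto J_n^p-(J^{[p]})_{pn}$ is $p$-linear and $G$-equivariant, and the conjugates of the root vectors span $\g$. Hence this map is zero.

Finally, a lift of $\varphi_s$ to $\Hh$ is given by a generator of the relative determinant of the lattices $\Oo$ and $\varphi_s\Oo$. Modulo any power of $s$ there is a unique generator which is homogeneous and equal to $1$ at $s=0$. Over $\Q$ the corresponding lift is $\exp(sL_{-2})$. So $L_{-2}^p/p!$ preserves $\Hh$ over $\Z[1/2]$. \qed

\subsubsection{}
Let $\Dhat$ be the inverse limit of the pullbacks to $\Bhat$ of the sheaves $\D_{\Bun_r}$. This sheaf of algebras acts on the pullback of every $\D$-module on $\Bun$. By Lemma \ref{integral} it contains the $J_n$ and $L_n$, and the series $\Sigma_m$ converge in it. For $R=\Z[\hbar,k,c]$ it is a limit of locally free sheaves. An identity in $\Dhat$ may therefore be checked over $\C$, on smooth curves, with $\hbar=1$ and $\ka\neq0$. It then holds for every $R$.

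\section{The Segal--Sugawara Homomorphism.}\label{hom}

In this section we prove Theorem \ref{A}.

\subsection{Descent.}

Work over an affine open subset of $\Mhat$. For $f=\sum\phi_mL_m+\phi\bc$ in $\Oo_{\Mhat}\widehat\ot Vir_I$, where the sum also runs over $I$, put $\Sigma(f)=\sum\phi_m\Sigma_m+\phi\mu$. The $J_n$ are vertical over $\Mhat$. So \eqref{rel} gives
\begin{equation}\label{algebroid}
[\Sigma(f),\phi]=\ep f(\phi),\qquad[\Sigma(f),\Sigma(f')]=\ep\,\Sigma([f,f']),
\end{equation}
for $\phi\in\Oo_{\Mhat}$ and the bracket of the action algebroid. Let $\mf o$ consist of the elements $f$ which act by zero on $\Hh$. It is isomorphic to the Lie algebra $\Gamma(X^\circ,\omega^{-1})$.

\subsubsection{\bf Lemma.}\label{out}
{\em We have $\Sigma(\mf o)=0$ in $\Dhat$.}

\subsubsection{Proof.}
We work over $\C$, on smooth curves, with $\hbar=1$ and $\ka\neq0$. Let $f\in\mf o$. The operator $\Sigma(f)$ has order at most two, and commutes with $\Oo_{\Mhat}$ and with $\ghat_I$. Its second order symbol at a vertical covector $\eta\in\Gamma(X^\circ,\g_P\ot\omega)$ is a multiple of $\sum_I\on{Res}f\,q(\eta)$. This is zero by the residue theorem.

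Its first order symbol is then a vertical vector field commuting with $\g(\K)^I$. The value of this field at a point is fixed by the stabilizer $\g_{\rm out}=\Gamma(X^\circ,\g_P)$. So it annihilates the subspace $[\g_{\rm out},\Gamma(X^\circ,\g_P\ot\omega)]$ of the cotangent space. This subspace is everything, because $\g$ is perfect and $X^\circ$ is affine. Hence $\Sigma(f)$ is a function.

By \eqref{algebroid}, $\Sigma$ now vanishes on $[\mf o,\mf o]$. But $\mf o$ is perfect. Indeed, for a vector field $\theta$ and functions $u,a$ on $X^\circ$ we have $[\theta,ua\theta]-[u\theta,a\theta]=2a\theta(u)\theta$, and such fields span. \qed

\subsubsection{Proof of Theorem \ref{A}(1).}
Consider the $\Oo$-linear map $f\mapsto\Sigma(f)\cdot1$, with values in $\pr^*\D^\hbar_{k,c}$. At the $i$-th point the section $1$ is killed by $J_n$ for $n\geq n_i$, hence by $S_m$ for $m\geq2n_i-1$. It is also killed by $L_m$ for $m\geq r_i-1$. So the map vanishes on the subalgebras $t^{r_i}\on{Der}\Oo$. Together with $\mf o$, these span the kernel of the surjection from $\Oo_{\Mhat}\widehat\ot Vir_I$ to the pullback of $\mc A$. We obtain a map
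$$\pr^*\Pi^*\mc A\longrightarrow\pr^*\D^\hbar_{k,c}.$$

Every class has a representative $f$ supported at the auxiliary points, since their complement is affine. For such $f$ the section $\Sigma(f)\cdot1$ involves regluing at these points only. So our map is unchanged if we alter the formal data at the marked points, or add more auxiliary points. Two choices of auxiliary data over a test scheme can locally be compared with a third choice, disjoint from both. They therefore give the same map. By fpqc descent we obtain $\Sigma:\mc A\to\Pi_*\D^\hbar_{k,c}$.

Let $s$ be a section of a $\D$-module over the preimage of an open subset of $\M$, and let $f$ represent $v\in\mc A$. Then $\pr^*(\Sigma(v)s)=\Sigma(f)\pr^*s$. Apply this twice, and note that $[f,f']$ represents $[v,v']$. Then \eqref{algebroid} gives the defining relations of $\D^\ep_\mu$. \qed

\medskip
Dividing \eqref{algebroid} by $\hbar$ shows that at $\hbar=0$ the homomorphism rescales Poisson brackets by $Nk$, as in \cite{BZF}.

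\subsection{Tensor product decomposition.}

\subsubsection{Proof of Theorem \ref{A}(2).}\label{lifts}
Take an \'etale chart $\mc S\to\M$ with a lift to $\Mhat$. Take $v_1,v_2,\dots\in\mc A(\mc S)$ mapping to a basis of logarithmic vector fields. Represent $v_a$ by an element $f_a$ whose vector field along the lift is tangent to $\mc S$. Then $\Sigma(f_a)$ restricts to an operator on $\Bhat_{\mc S}$, which commutes with $\ghat_I$ and is invariant under $G(\Oo)^I$.

Let $Y\to\Bun_{\mc S}$ be the torsor of $r$-jets of trivializations at $I$, over an open subset where it is an algebraic space. Let $\mf k$ be the Lie algebra of its structure group. The operator $\Sigma(f_a)$ descends to $\widetilde\Sigma_a\in\D_Y$. It commutes with $\mf k$, and is the sum of a relative operator and $N\ka$ times a lift of $v_a$. So the ordered monomials $\widetilde\Sigma^{\mathbf a}$ form a basis of $\D_Y$ as a left $\D_{Y/\mc S}$-module, and
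$$\D_Y\mf k=\bigoplus_{\mathbf a}(\D_{Y/\mc S}\,\mf k)\,\widetilde\Sigma^{\mathbf a}.$$
Passing to the quotient gives the decomposition. \qed

\subsubsection{Remark.}\label{sharp}
Suppose that $g\geq2$ and some $n_i>0$. Then $\Pi$ is representable near the trivial bundle. At the Higgs field $\varpi\ot\eta$, with $\varpi$ a weight and $\eta\in H^0(X,\omega)$, the second order symbol of $\Sigma(v)$ is $\pm Nq(\varpi)\langle v,\eta^2\rangle$. By the minimality of $N$, this does not vanish identically in any characteristic. So $\Sug$ has a pole along every prime factor of $N(k+\hv)$ in $\Z[k,c]$.

\section{The Vacuum Module in Characteristic $p$.}\label{local}

In this section we construct invariant vectors in the vacuum module. Let $F$ be algebraically closed of characteristic $p\nmid2N$, and identify $\g$ with $\g^*$. Let $R$ be a commutative $F[\ka]$-algebra, and put
$$\hbar=1,\qquad k=\ka-\hv,\qquad\la=\ka^p-\ka,\qquad\nu=1-\ka^{p-1}.$$
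The vacuum module $V_R=U(t^{-1}\g[t^{-1}])\ot R$ is graded by energy and filtered by order. Its symbols are functions on $\g[[t]]$. The invariants $\z_R=V_R^{G(\Oo)}$ form a subalgebra.

\subsection{The $p$-centre.}\label{pcentre}

The Lie algebra $\mf a=FL_{-2}\ltimes\ghat$ acts faithfully and $G(\Oo)$-equivariantly on $\Cc$. By Lemma \ref{integral} it therefore has a $G(\Oo)$-invariant restricted structure, with
$$J_n^{[p]}=(J^{[p]})_{pn},\qquad\bk^{[p]}=\bk,\qquad L_{-2}^{[p]}=0 .$$
When $\ka$ is invertible, $\mf a$ acts on $V_R$, with $L_{-2}$ acting as $S_{-2}/\ka$. The map $\xi(x)=x^p-x^{[p]}$ is $p$-linear and equivariant. Its values commute with $\ghat$, and $\xi(\bk)=\la$.

Define $A(x)=\sum_{n\geq1}A_nx^{n-1}$ by $(A_n,J)=\xi(J_{-n})$ for $J\in\g_{\Fp}$. The coefficients of $A$ generate the {\em $p$-centre} of $V_R$, for any $R$. The group $G(\Oo)$ acts on it through Frobenius, by gauge transformations of the $\la$-connection with matrix $A$.

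The element $\bk L_{-2}-\frac12\sum_{a,n}J^a_nJ_{a,-2-n}$ of the completed symmetric algebra is $G(\Oo)$-invariant, being $\Sigma_{-2}/N$ at $\hbar=0$. Apply $\xi$, act on $\vac$, and multiply by $-\ka^{p-1}$. We find that
\begin{equation}\label{Z}
Z=\nu\,\sigma+\ka^{p-1}q(A_1),\qquad\text{where }\sigma=S_{-2}^p\vac,
\end{equation}
belongs to $\z_{F[\ka]}$.

\subsection{Free fields.}

Let $B=TU$ be a Borel subgroup. For a simple root $\al_i$, let $\mf l_i$ be the corresponding Levi subalgebra, $U_i$ the unipotent radical of the standard parabolic, and $\mf p_i^-$ the opposite parabolic subalgebra. Put $\Omega=U\times\mf b^-$ and $\Omega_i=U_i\times\mf p_i^-$. The adjoint action gives maps $\Omega\to\Omega_i\to\g$.

Let $M$ be the $\beta\gamma$-system of $U$. Let $\pi$ be the Heisenberg vertex algebra of $\h$ at level $\ka$, viewed as the functions of a series $b(t)=\sum_{n\geq1}b_nt^{n-1}\in\h[[t]]$. In characteristic zero the Wakimoto homomorphism $w:V\to M\ot\pi$ has the following properties \cite[Chapters 6 and 7]{Fr}.
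\begin{enumerate}
\item[(a)] On Chevalley generators, $w$ is the normally ordered form of the action of $\g$ on the big cell, except that a multiple of $\pa\gamma_{\al_i}$ is added to $w(f_i)$. In particular $w(e_\al)\in M$, and $w(x)\in x+M$ for $x\in\h$. On symbols, $w$ is the pullback along the map of arc spaces induced by $\Omega\to\g$.
\item[(b)] We have $w(S)=\ka\,\omega_M+q(b_1)-(\rho,b_2)$, where $\omega_M$ is the conformal vector of $M$. The map $w$ is equivariant for changes of coordinate, which act on $\pi$ by $b\mapsto\varphi'b(\varphi)+\rho\,\varphi''/\varphi'$.
\item[(c)] In coordinates adapted to $\al_i$, the map $w$ factors through $M^i\ot V(\mf l_i)$. Here $M^i$ is the $\beta\gamma$-system of $U_i$, and the second map is the Wakimoto homomorphism of $\mf l_i$.
\end{enumerate}

These facts hold over $\Z_{(p)}[\ka]$, and hence over $R$. Indeed, $M$ is induced from the functions on $U(\Oo)$ by the currents $w(e_\al)$, so it has an integral form independent of coordinates. In these terms $w$ is independent of coordinates too: its values on generators are determined by their symbols, their weights, and the double pole of the product of $e_i$ with $f_i$. That pole also shows that the extra coefficient in (a) lies in $\Z[\ka]$. The Chevalley generators generate $\g$ over $\Z_{(p)}$, so $w$ is integral. The maps $\Omega\to\Omega_i\to\g$ are generically \'etale in characteristic $p$. So all the maps above remain injective on symbols, and in particular the factorization (c) is integral.

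The groups $U(\Oo)$ and $T(\Oo)$ preserve the integral forms. The first acts only on $M$. The second acts on $M$ by rescaling the fields, and on $\pi$ by the translations $b\mapsto b+\ka\,d\log\tau$ for $\tau\in T(\Oo)$.

Let $\chi:V_R\to\pi_R$ be $w$ followed by the projection which kills the monomials involving $M$. On vectors of weight zero, $\chi$ is the Harish-Chandra projection, and so is multiplicative. To see this, order monomials as $e,h,f$, and note that the $M$-components of $w(e_{\al,-n})$ and $w(h_{-n})$ raise the energy of $M$.

Let $x\mapsto x^{(p)}$ be the Frobenius map of $\h_{\Fp}\ot\pi_R$, and put
$$a_n=b_n^{(p)}-b_{pn},\qquad y_n=b_n^{(p)}-\ka^{p-1}b_{pn},\qquad y(x)=\sum_{n\geq1}y_nx^{n-1}.$$
On $T$-invariant elements of the $p$-centre, $\chi$ is the substitution $A_n=a_n$.

\subsubsection{\bf Lemma.}\label{hc}
{\em
\begin{enumerate}
\item A vector $v\in V_R$ is invariant if and only if $w(v)\in\pi_R^{T(\Oo)}$. In particular $w=\chi$ on $\z_R$, and $\z_R$ is commutative.
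\item We have $R[y]\subset\pi_R^{T(\Oo)}$, with equality if $R$ is a field and $\ka\neq0$.
\item We have $w(e^{sL_{-1}}Z)=q(y(s^p))-\nu(\rho,y'(s^p))$.
\end{enumerate}}

\subsubsection{Proof.}
The only functions on the arc space of $T^*U$ invariant under $U(\Oo)T$ are the constants. So $M^{U(\Oo)T}=F$, which gives one direction of (1). Conversely, if $w(v)\in\pi_R^{T(\Oo)}$, then $v$ is invariant under $B$, hence under $G$, and also under $T(\Oo)$. These two groups generate $G(\Oo)$.

For $\eta=d\log\tau$ we have $\eta_n^{(p)}=\eta_{pn}$, so the $y_n$ are invariant. The series $d\log(1-st)$, $s\in F$, span every truncation of $F[[t]]$. So for $\ka\neq0$ the top degree part of an invariant has zero differential. It is then a polynomial in the $b_n^{(p)}$, and (2) follows by induction on the degree.

For (3) we may take $\ka$ generic. The vector $Z$ has energy $2p$ and symbol $q^p$. By (1) and (2), $w(Z)=q(y_1)+\ell(y_2)$ for a linear form $\ell$. We compare the terms linear in $b$. The term $q(a_1)$ contributes none. By (b),
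$$\chi(\sigma)=\big(q(b_1)-(\rho,b_2)+D\big)^p\cdot1,$$
where $D$ is the derivation with $Db_n=n\ka\,b_{n+2}$. The linear part of this is
$$-D^{p-1}(\rho,b_2)=-\ka^{p-1}2^{p-1}(p-1)!\,(\rho,b_{2p})=\ka^{p-1}(\rho,b_{2p}).$$
The linear part of $\ell(y_2)$ is $-\ka^{p-1}\ell(b_{2p})$. So $\ell=-\nu(\rho,\cdot)$. Finally, $y(t^p)=b(t)^{(p)}+\ka^{p-1}\pa_t^{p-1}b(t)$, so translation by $s$ sends $y(x)$ to $y(x+s^p)$. \qed

\subsection{Reduction to rank one.}

For a simple root $\al_i$ write $y=y^\perp+u\al_i$, with $y^\perp$ orthogonal to $\al_i$. Let $\mc Y_i\subset\pi_R$ be the $R$-algebra generated by the Taylor coefficients of $y^\perp$ and of $u^2-\nu u'$.

\subsubsection{\bf Proposition.}\label{rankone}
{\em We have $\bigcap_i\mc Y_i\subset w(\z_R)$. If $\ka=0$, the same holds with $b$ and $1$ in place of $y$ and $\nu$.}

\subsubsection{Proof.}
Let $\mc W_i$ be the image of $M^i\ot V_R(\mf l_i)$ in $M\ot\pi_R$. This vertex subalgebra contains $w(V_R)$ and the Heisenberg fields orthogonal to $\al_i$. By Lemma \ref{hc}(3) it contains the coefficients of
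$$q(y)-\nu(\rho,y')=q(y^\perp)-\nu\big(\rho,(y^\perp)'\big)+q(\al_i)(u^2-\nu u').$$
On $T(\Oo)$-invariant vectors of $\pi_R$ the normally ordered product is the ordinary one. So $\mc Y_i\subset\mc W_i$. For the critical variant, use (b) in place of Lemma \ref{hc}(3); in this case $T(\Oo)$ acts trivially on $\pi_R$. By Lemma \ref{hc}(1), it remains to prove that $\bigcap_i\mc W_i=w(V_R)$.

By induction on the order, it suffices to show the following. If a function $f$ on the $n$-jets of $\Omega$ comes from the $n$-jets of every $\Omega_i$, then it comes from the $n$-jets of $\g$.

The space $\Omega$ is a dense open subset of the Grothendieck--Springer space. Over the regular semisimple locus $\g^{\rm rs}$ that space is a $W$-torsor, and $\Omega_i$ is birational to its quotient by the reflection $s_i$. Jets commute with \'etale base change. So $f$ is $W$-invariant, and is the pullback of a rational function on the jets of $\g$. This function is regular over the union $\g^\circ$ of the images of the \'etale loci of the maps $\Omega_i\to\g$. It is enough to show that $\g^\circ$ meets every irreducible divisor.

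The $W$-translates of the big cell cover $G$, so $\g^{\rm rs}\subset\g^\circ$. The complement of $\g^{\rm rs}$ is a hypersurface whose components are $G$-stable. Each of them therefore contains $\ker\al_i\subset\h$ for some $i$. No other positive root is proportional to $\al_i$ modulo $p$. Indeed, by the Gram determinant this would force $p=3$ and the two roots to span a system $A_2$. That would give a weight $\varpi$ with $q(\varpi)=q(\al_i)/3$, contrary to $p\nmid N$. So a general $x\in\ker\al_i$ has centralizer $\mf l_i$, and $\Omega_i\to\g$ is \'etale at $(1,x)$. \qed

\subsection{Opers.}\label{opers}

Assume now that $p\nmid|W|$; this implies $p\nmid2N$. Let $\check f$ be the principal nilpotent element of the Langlands dual Lie algebra, whose Cartan subalgebra we identify with $\h$. Kostant's slice exists in this characteristic \cite{Ri}. So, by induction on the principal grading, every $\nu$-oper on the disc has a unique canonical form, with components $v_j(x)$ of degrees $d_j$.

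For the oper $\nu\pa_x+\check f-y(x)$, the component $v_j$ is a differential polynomial in $y$, homogeneous of degree $d_j$ in $(y,\nu)$. At $\nu=0$ it reduces to $Q_j(y)$, where the $Q_j$ are basic invariants defined over $\Fp$.

\subsubsection{\bf Corollary.}\label{generators}
{\em The $n$-th Taylor coefficient of $v_j$ is $w(z_{j,n})$ for a unique $z_{j,n}\in\z_R$. The symbol of $z_{j,n}$ is the $p$-th power of the $n$-th Taylor coefficient of $Q_j$. Changes of coordinate act on the $z_{j,n}$ as they do on $\nu$-opers on the Frobenius twisted disc. For $\ka=0$ the same statements hold for $\pa_t+\check f-b$, without the Frobenius twist and the $p$-th power.}

\subsubsection{Proof.}
The gauge transformation $\exp(u\check e_i)$ takes our oper to
$$\nu\pa_x+\check f-y^\perp+(u^2-\nu u')\check e_i .$$
So the coefficients of $v_j$ lie in every $\mc Y_i$, and Proposition \ref{rankone} applies. An invariant symbol is determined by its restriction to $\h[[t]]$, which gives the second claim.

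For the third claim use (b). The expression $(b^{(p)}+\ka^{p-1}\pa^{p-1}b)\,dt^p$ is attached to the form $b\,dt$ independently of the coordinate. On a logarithmic derivative $\eta$ it equals $\nu\eta^{(p)}dt^p$. So $y$ transforms by the formula in (b), with $\varphi$ replaced by its Frobenius twist and $\rho$ by $\nu\rho$. This is the transformation law of $\nu\pa_x+\check f-y$. \qed

\section{The Direct Image.}\label{image}

In this section we prove Theorem \ref{B}, and we keep its hypotheses. Corollary \ref{generators} supplies the operators. The main task is to show that there are no others.

\subsection{The Hitchin fibration.}\label{hitchin}

Let $X$ be a curve over an algebraically closed extension of $F$. Its Hitchin base $\Hitch=\bigoplus_jH^0(X,\omega^{d_j})$ has dimension $d$. We use two known facts.
\begin{enumerate}
\item[$\bullet$] The zero fibre of the Hitchin map has dimension $d$ \cite[Appendix D]{AGK}.
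\item[$\bullet$] The Hitchin map has a section. Over a dense open subset of $\Hitch$, the cameral cover $\tau:\widetilde X\to X$ is smooth and the Higgs field is everywhere regular. There the fibre is a torsor under the stack of torsors for the regular centralizer $J$, an open subgroup of $(\tau_*T)^W$. This stack is a gerbe over an abelian variety $\mathsf A$, banded by the centre of $G$ \cite[\S\S2--3]{CZ}, \cite[\S4]{Ngo}.
\end{enumerate}

By the first fact and the contracting $\mathbb G_m$-action, $T^*\Bun_G(X)$ is a local complete intersection of dimension $2d$, flat over $\Hitch$. On a chart its equations form a regular sequence. So $\gr\D^\hbar_k=\Oo(T^*\Bun_G(X))$, and $\D^\hbar_k$ is flat in $(\hbar,k)$.

By the second fact the cotangent stack is integral, and its global functions are those on $\Hitch$. In particular the sheaves of differential operators are torsion-free, so their global sections have finite order. All of this holds in the same way for a family of curves over a smooth connected base.

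Given a point of $X$ and a formal coordinate, an invariant vector $z$ defines a section $z\cdot1$ on the torsor of formal trivializations. This section descends to a global operator $\Delta(z)$, and $\Delta$ is an algebra homomorphism \cite[\S1.2]{BD}. The symbol of $\Delta(z)$ is the symbol of $z$ evaluated on the Taylor series of the Higgs field. So by Corollary \ref{generators}, every homogeneous function on $\Hitch$ is the symbol of a global operator at the critical level. As these operators commute, the Hitchin hamiltonians Poisson commute.

\subsubsection{\bf Lemma.}\label{separable}
{\em No non-zero vector field on a general Hitchin fibre lifts to the line bundle $\Cc$.}

\subsubsection{Proof.}
The order of the centre of $G$ is prime to $p$, so we may work on $\mathsf A$, after raising $\Cc$ to a power prime to $p$. For a line bundle $L$ on $\mathsf A$, the obstruction to lifting a vector field is its image under the differential of $\phi_L:\mathsf A\to\mathsf A^\vee$. We must show that this differential is injective.

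Let $\Lambda$ be the coroot lattice and put $\mathsf J=\on{Jac}(\widetilde X)\ot\Lambda$. The inclusion $J\to\tau_*T$ and the norm give homomorphisms $i:\mathsf A\to\mathsf J$ and $\on{Nm}:\mathsf J\to\mathsf A$. They satisfy $\on{Nm}\circ i=|W|$ and $i\circ\on{Nm}=\sum_{s\in W}s$.

Choose a representation $E$ with $p\nmid d_E$. This is possible because the least Dynkin index is $1,2,6,12$ or $60$, and its prime factors divide $|W|$. The bundle $\tau_*\Oo$ is filtered by line bundles and $\det E_P$ is trivial. So \eqref{det} gives
$$L:=\det R\Gamma(\widetilde X,\tau^*E_P)^{-1}\cong\Cc^{d_E|W|}.$$

A regular Higgs field gives a Borel reduction of $\tau^*P$. Twisting $P$ by a $J$-torsor twists the associated $T$-bundle by the image of that torsor under $i$. Filtering $\tau^*E_P$ by weights, we get $\phi_L=i^\vee\phi\,i$. Here $\phi:\mathsf J\to\mathsf J^\vee$ is the principal polarization tensored with the form $d_E(\cdot,\cdot)$ on $\Lambda$. The isogeny $\phi$ is $W$-invariant and has degree prime to $p$. Therefore
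$$\on{Nm}^\vee\phi_L=\Big(\sum_{s\in W}s\Big)^{\!\vee}\phi\,i=|W|\,\phi\,i,$$
and the right side has injective differential. \qed

\subsubsection{\bf Lemma.}\label{obstruction}
{\em Let $f$ be a homogeneous function of degree $r$ on $\Hitch$. Suppose that $f$ lifts to a global section of $(\D^\hbar_k)^{\leq r}/(\D^\hbar_k)^{\leq r-2}$ for some $(\hbar,k)$ with $k+\hv\hbar\neq0$. Then $df=0$.}

\subsubsection{Proof.}
Regard $\hbar$ and $k$ as variables of degree one. Then $\D^\hbar_k$ is graded and flat over them. Its degree $r$ part modulo $(\hbar,k)^2$ is an extension of the symbols of degree $r$ by two copies of the symbols of degree $r-1$. The extension in the statement is a pushout of this one. So the obstruction to lifting $f$ has the form $\hbar\,o_0(f)+k\,o_1(f)$. It vanishes at $(\hbar,k)=(1,-\hv)$, and hence equals $(k+\hv\hbar)\,o_1(f)$. We conclude that $o_1(f)=0$.

Let $\Cc^\times$ be the $\mathbb G_m$-torsor of $\Cc$. The function $k$ is the moment map on $T^*\Cc^\times$, and its zero locus is the pullback of $\Cc^\times$ to $T^*\Bun_G(X)$. The vanishing of $o_1(f)$ says that $f$ extends to an invariant function on the first neighbourhood of this locus.

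Near a general Hitchin fibre the stabilizers are \'etale, so $T^*\Cc^\times$ is smooth and symplectic there. The hamiltonian vector field of the extension is defined along $\{k=0\}$, is tangent to it, and is $\mathbb G_m$-invariant. It is thus a lift to $\Cc$ of the hamiltonian vector field of $f$. The latter is tangent to the fibre, so it vanishes there by Lemma \ref{separable}. The Hitchin map is smooth along this fibre, so $df=0$ at a general point. \qed

\subsection{Proof of Theorem \ref{B}.}

\subsubsection{Generators.}
Let $\ka\neq0$. Take a family of curves over a smooth connected affine scheme $\mc S$, with a section and a formal coordinate. After shrinking $\mc S$, choose Taylor coefficients at the section which form a basis of each $H^0(X,\omega^{d_j})^*$. Let $z_1,\dots,z_d$ be the corresponding operators $\Delta(z_{j,n})$. They commute, and their symbols are the $p$-th powers of coordinates on the Hitchin base.

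The symbol $f$ of any global relative operator is a function on the Hitchin base. By Lemma \ref{obstruction}, applied to the geometric generic fibre, its differential relative to $\mc S$ is zero. So $f$ is a polynomial over $\Oo(\mc S)$ in the symbols of the $z_i$. By induction on the order, the algebra of global relative operators is
$$\mc Z=\Oo(\mc S)[z_1,\dots,z_d].$$
In particular its formation commutes with base change between such schemes.

Now let $\mc S$ be \'etale over $\M$. Global sections have finite order, so Theorem \ref{A}(2) gives $\Pi_*\D_{k,c}=\mc Z\ot\D_{c_k}$. By Section \ref{lifts}, the operators $\Sug(v)$ lift to operators commuting with $\ghat$. Hence they commute with the $z_i$. This proves (2).

\subsubsection{The oper.}
We follow the method of \cite{BD}. Let $X'$ be an affine open subset of the family, with an \'etale coordinate $t$. The tautological point of $X'$ gives elements $\Delta(z)\in\Oo(X')\ot\mc Z$. An infinitesimal translation of the point by $s$ does not change its formal neighbourhood, and replaces $t$ by $t-s$. So the Taylor series of $\Delta(z)$ is $\Delta(e^{sL_{-1}}z)$.

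For $z=z_{j,0}$ this series is $\sum_n\Delta(z_{j,n})s^{pn}$. Hence $\Delta(z_{j,0})$ is a function on the Frobenius twist of $X'$, with Taylor coefficients $\Delta(z_{j,n})$. These functions are the components of a $\nu$-oper in canonical form, with coefficients in $\mc Z$. By Corollary \ref{generators}, the opers obtained from different coordinates glue. We get a canonical homomorphism $\Oo(\Op^\nu(X^{(1)}))\to\mc Z$.

By homogeneity, the component $v_j$ transforms as a $d_j$-differential, up to differential polynomials in the components of lower degree. Since $H^1(X,\omega^{d_j})=0$, the space of opers is an iterated torsor under the spaces of $d_j$-differentials. So the Taylor coefficients chosen above are coordinates on it. They map to $z_1,\dots,z_d$, which proves (1).

\subsubsection{The critical level.}
Let $\ka=0$. The symbols of the operators $\Delta(z_{j,n})$ now generate all functions on the Hitchin base. The same argument then gives the isomorphism in (3).

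Suppose that there is a heat operator over $v$. As long as its order is at least two, its symbol is a function on the relative cotangent stack. We can therefore lower the order by subtracting a global relative operator. In the end we obtain a global vector field $\tilde v$ lifting $v$.

Now take $\Sigma(v)$ at $(\hbar,k,c)=(0,1,0)$. Modulo order zero, $\Sigma(v)-N\tilde v$ is a global relative twisted symbol, with leading term $\pm N\langle v,q(\eta)\rangle$ at a Higgs field $\eta$. This is a linear function on $H^0(X,\omega^2)$. By Lemma \ref{obstruction} its differential vanishes, so $v=0$. \qed

\section{The $p$-Curvature.}\label{curv}

In this section we prove Theorem \ref{C}, by deforming the level away from $\Fp$. We assume only that $p\nmid2N$, and use the notation of Section \ref{local}.

\subsection{The local statement.}

Let $R$ be the local ring of $F[\ka]$ at $\ka_0\in\Fp^\times$. Both $\nu$ and $\la$ are uniformizers of $R$. Let $\mc I\subset V_R$ be the ideal generated by the coefficients of $A$. The quotient $\overline V=V_R/\mc I$ is a restricted enveloping algebra, and is free over $R$.

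\subsubsection{\bf Lemma.}\label{firstorder}
{\em Let $z\in\z_{R/\nu^2}$ have positive energy. Suppose that $\chi(z)$ is congruent modulo $\nu$ to a Taylor coefficient of $Q(y(x))$, where $Q$ is a sum of products of two homogeneous $W$-invariants of positive degree. Then $z$ maps to zero in $\overline V/\nu^2$.}

\subsubsection{Proof.}
First, $\z_{R/\nu}$ lies in the $p$-centre. Indeed, by Lemma \ref{hc} the symbol of an invariant vector restricts to a $p$-th power on $\h[[t]]$. The conjugation map $G\times\h\to\g$ is generically smooth, so the symbol is the $p$-th power of an invariant function. Since $\la=0$, the corresponding element of the $p$-centre is invariant. Subtract it and continue.

It follows that an element of $\z_{R/\nu^2}$ of positive energy maps into $\nu\overline V/\nu^2\overline V$. A product of two such elements maps to zero, and so does $\nu$ times an element of $\z_{R/\nu}$ of positive energy.

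Next, for a homogeneous $Q_0\in F[\h]^W$ of positive degree, put
$$\widetilde Q_0=Q_0(y)-\frac\nu2\sum_{\al>0}\frac{\pa_\al Q_0(y)}{(\al,y)}\,(\al,y').$$
Write $Q_0=Q^i(y^\perp,u^2)$. The first term and the summand $\al=\al_i$ add up to $Q^i(y^\perp,u^2-\nu u')$ modulo $\nu^2$. The other summands are $\nu$ times an $s_i$-invariant polynomial one-form evaluated on $y'$. Such a form is a polynomial one-form in $y^\perp$ and $u^2$. So modulo $\nu^2$ the coefficients of $\widetilde Q_0$ lie in every $\mc Y_i$. By Proposition \ref{rankone} they come from $\z_{R/\nu^2}$.

There is therefore a sum $z'$ of products of invariants of positive energy with $\chi(z')\equiv\chi(z)$ modulo $\nu$. Since $\chi$ is injective on $\z_{R/\nu}$, we have $z-z'=\nu z''$, with $z''\in\z_{R/\nu}$ of positive energy. Both $z'$ and $\nu z''$ map to zero. \qed

\subsubsection{\bf Proposition.}\label{nil}
{\em With $e$ as in Theorem \ref{C}, the vector $S_{-2}^{p^{e+1}}\vac$ vanishes in $\overline V/\nu$.}

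\subsubsection{Proof.}
Consider the invariant polynomials $F_0=q$ and $F_j(x)=(x,x^{[p^j]})$, $j\geq1$, on $\g$. Put $a(x)=\sum a_nx^{n-1}$. The coefficient of $x^{p^j-1}$ in $F_j(a(x))$ is $G_j$, where
$$G_0=q(a_1),\qquad G_j=\big(a_1^{(p^j)},a_{p^j}\big)\quad(j\geq1).$$

The $p$-curvature $\Phi(x)$ of the $\la$-connection with matrix $A$ is gauge covariant, and vanishes at $A=0$. So the coefficient $\Psi_j$ of $x^{p(p^j-1)}$ in $F_j(\Phi(x))$ lies in $\z_R\cap\mc I$. At $A=a$ we have
$$\Phi(x)=\sum_n\big(a_n^{(p)}-\la^{p-1}a_{pn}\big)x^{p(n-1)}.$$
Substituting, we find
\begin{equation}\label{Psi}
\chi(\Psi_j)\equiv G_j^p-\la^{p-1}G_{j+1}\pmod{\la^p}.
\end{equation}

Put $Z_0=Z$ and $Z_{j+1}=\la^{1-p}(Z_j^p-\Psi_j)$. We claim that $Z_j\in\z_R$ and $\chi(Z_j)\equiv G_j$ modulo $\nu$. For $j=0$ this follows from \eqref{Z}. If it holds for $j$, then \eqref{Psi} gives
$$\chi(Z_j^p-\Psi_j)\equiv\la^{p-1}G_{j+1}\pmod{\la^p}.$$
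As $\chi$ is injective on $\z_{R/\nu}$, an invariant whose image is divisible by $\nu$ is itself divisible by $\nu$. This proves the claim for $j+1$.

In $\overline V$ we have $Z_0=\nu\sigma$ and $\Psi_j=0$. Hence $Z_j$ is a unit times $\nu\sigma^{p^j}$. The restriction of $F_e$ to $\h$ has degree $p^e+1$, so it is a sum of products of invariants of positive degree. Since $y\equiv a$ modulo $\nu$, Lemma \ref{firstorder} applies to $Z_e$. Thus $\nu\sigma^{p^e}=0$ in $\overline V/\nu^2$, and so $\sigma^{p^e}=0$ in $\overline V/\nu$. Finally $S_{-2}^p$ commutes with $\ghat$, so $\sigma^{p^e}=S_{-2}^{p^{e+1}}\vac$. \qed

\subsection{Proof of Theorem \ref{C}.}

Let $s$ be a local section of $\Pi_*(\Cc^k\ot\Hh^c)$, and $v$ a logarithmic vector field on $\M$. The vector field $L_{-2}$ at an auxiliary point pairs with a quadratic differential by evaluating it at that point. So if we take enough auxiliary points, the fields $L_{-2}^{(i)}$ at these points span the pullback of $\Theta_\M(-\log)$ locally on $\Mhat$. Write $v=\sum\phi_iL_{-2}^{(i)}$.

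Since $c_k=0$, Lemma \ref{out} makes the sections on $\Bhat$ a module with flat connection over $\Mhat$. This connection is compatible with the one on $\M$, and $L_{-2}$ acts by $L_{-2}-S_{-2}/\ka$. The two terms commute. By Lemma \ref{integral},
$$\psi(L_{-2})=(L_{-2}-S_{-2}/\ka)^p=-(S_{-2}/\ka)^p .$$
The $p$-curvature is $p$-linear, and these operators at different points commute. Therefore
$$\pr^*\big(\psi(v)^{p^e}s\big)=-\sum_i\big(\phi_i/\ka\big)^{p^{e+1}}\big(S_{-2}^{(i)}\big)^{p^{e+1}}\pr^*s .$$
At an auxiliary point, $\pr^*s$ is killed by $\g(\Oo)$. By Lemma \ref{integral}, the coefficients of $A$ act by zero on sections of $\Cc^k\ot\Hh^c$. So $\pr^*s$ generates a quotient of $\overline V/\nu$, and each term vanishes by Proposition \ref{nil}. \qed

\end{document}
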